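\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\odd}{\operatorname{odd}}

\title{Reducing Prize-Collecting $\Phi$-TSP with a Doubling Interface\\ to Prize-Collecting TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the prize-collecting $\Phi$-TSP, a set $I$ of prescribed vertices in a metric space carries parity and connectivity requirements, and every other vertex may be skipped at a penalty. Li proved that a $\rho$-approximation for the prize-collecting TSP yields a $(\rho+\varepsilon)$-approximation for this problem when $|I|$ is constant, and left open the case of unbounded $|I|$. We prove the same transfer, in polynomial time, for arbitrarily many prescribed vertices, provided that they have bounded doubling dimension. The remaining vertices may form an arbitrary metric. In fact, the dimension bound is needed only for the odd vertices together with one vertex from each connectivity class. This gives ratios below $3/2$ for prize-collecting connected $T$-joins and prize-collecting multi-depot tours whenever $T$ or the depot set has bounded doubling dimension. The proof is a reduction to interfaces of constant size. We show that the dimension bound cannot be dropped from this reduction unless $\mathrm P=\mathrm{NP}$.
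\end{abstract}

\section{Introduction}

\subsection{PC-\texorpdfstring{$\Phi$}{Phi}-TSP with many prescribed vertices}

Let $G$ be a complete graph on a vertex set $V$, with metric lengths $\ell$ and penalties $\pi:V\to\mathbb R_{\ge0}$. An \emph{interface} $\Phi=(I,Q,\mathcal P)$ consists of a set $I\subseteq V$ of \emph{prescribed} vertices, a set $Q\subseteq I$ of even size, and a partition $\mathcal P$ of $I$ into \emph{classes}. For an edge multiset $F$, write $V(F)$ for the set of its endpoints and $\odd(F)$ for the set of its odd-degree vertices. We call $F$ \emph{feasible} if $\odd(F)=Q$, each component of $(I\cup V(F),F)$ meets $I$, and each class lies in a single component. The prize-collecting $\Phi$-TSP (PC-$\Phi$-TSP)~\cite{Li} is to find a feasible $F$ of minimum cost
\[
c(F):=\ell(F)+\pi\bigl(V\setminus(I\cup V(F))\bigr).
\]
If all vertices must be visited, this is the $\Phi$-TSP of Traub, Vygen, and Zenklusen~\cite{TVZ}.

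The case $|I|=1$ is the prize-collecting TSP (PCTSP). In other natural cases $I$ is large. Taking $I=Q=T$ and $\mathcal P=\{T\}$ gives the prize-collecting connected $T$-join problem. Taking $Q=\emptyset$ and singleton classes gives the prize-collecting multi-depot TSP with depot set $I$.

We measure an interface by its geometry instead of its size. A metric space has \emph{doubling dimension} at most $d$ if each subset, of diameter $r$ say, is covered by at most $2^d$ sets of diameter at most $r/2$~\cite{GKL}. A \emph{core} of $\Phi$ is a set $I_0$ with $Q\subseteq I_0\subseteq I$ that meets every class. In particular, $I$ is a core.

\subsection{Related work}

Goemans and Williamson~\cite{GW} gave a $2$-approximation for PCTSP. The most recent improvements are $1.599$ by Blauth, Klein, and N\"agele~\cite{BKN}, $1.55576$ by Li~\cite{Li2}, and a ratio slightly below $3/2$ by Alimi~\cite{Alimi}. For constant $|I|$, Traub, Vygen, and Zenklusen~\cite{TVZ} reduced $\Phi$-TSP to TSP, and Li~\cite{Li} reduced PC-$\Phi$-TSP to PCTSP. Both reductions lose an arbitrarily small constant in the ratio. The case of unbounded $|I|$ is raised in the conclusion of~\cite{Li}.

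For large interfaces the guarantees we know of are weaker. Li's basic algorithm has ratio $2\rho+5$ for every interface, where $\rho$ is the ratio for PCTSP. Cheriyan, Friggstad, and Gao~\cite{CFG} studied connected $T$-joins and their prize-collecting version, and Traub~\cite{Traub} obtained the ratio $11/7$ without penalties. For the multi-depot TSP, Zhao, Liu, and Xiao~\cite{ZLX} obtained $1+1/\sqrt2$. Ratios near that of TSP are known for this problem in time exponential in the number of depots~\cite{DKM,ZSX}.

When the \emph{entire} metric has bounded doubling dimension, there are approximation schemes for TSP~\cite{Talwar,BGK}, Steiner forest~\cite{CHJ,BG}, and PCTSP~\cite{CJJ}. Our instances include every PCTSP instance, so they admit no approximation scheme unless $\mathrm P=\mathrm{NP}$. For clustering, Driemel et al.~\cite{Driemel} also studied metrics in which only one type of point has bounded dimension.

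\subsection{Our results}

Our main result replaces Li's bound on the number of prescribed vertices by a bound on the dimension of a core.

\begin{theorem}\label{thm:main}
Assume that PCTSP has a polynomial-time $\rho$-approximation algorithm. For all fixed $d$ and $\varepsilon>0$, PC-$\Phi$-TSP has a polynomial-time $(\rho+\varepsilon)$-approximation algorithm on instances given with a core of doubling dimension at most $d$.
\end{theorem}

A set of $k$ points has doubling dimension at most $\log_2k$, so this extends \cite[Theorem~1.1]{Li}. It allows, for example, any number of prescribed vertices whose mutual distances come from a normed space of fixed dimension. It also allows an arbitrary set $I$ when $|Q|+|\mathcal P|$ is bounded. Nothing is assumed about distances involving vertices outside the core. With Alimi's algorithm~\cite[Corollary~1.3]{Alimi}, all these cases have ratio below $3/2$.

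Theorem~\ref{thm:main} follows by combining Li's theorem with the next reduction, which is our contribution.

\begin{theorem}\label{thm:reduction}
For all $d$ and $\varepsilon>0$ there are an integer $k$ and a polynomial-time algorithm with the following property. Given an instance with a core of doubling dimension at most $d$, and access to a $\beta$-approximation algorithm $\mathcal A$ for instances with at most $k$ prescribed vertices, it returns a solution of cost at most $(1+\varepsilon)\beta$ times the optimum.

It calls $\mathcal A$ only on induced subgraphs of $G$ in which each vertex has its original penalty, penalty $0$, or penalty $2\diam(V)$. The last option is not used if the given core is $I$.
\end{theorem}

The same reduction extends the theorem of Traub, Vygen, and Zenklusen.

\begin{corollary}\label{cor:tsp}
Assume that metric TSP has a polynomial-time $\alpha$-approximation algorithm. For all fixed $d$ and $\varepsilon>0$, $\Phi$-TSP has a polynomial-time $(\alpha+\varepsilon)$-approximation algorithm on instances given with a core of doubling dimension at most $d$.
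\end{corollary}

By~\cite{KKO}, $T$-tours and multi-depot tours therefore have ratio below $3/2$ whenever $T$ or the depot set has bounded doubling dimension.

The dimension bound is the natural limit of Theorem~\ref{thm:reduction}. Every family of metrics of unbounded doubling dimension contains arbitrarily large nearly uniform subspaces, and the reduction is already impossible for nearly uniform $I$, unless $\mathrm P=\mathrm{NP}$ (Proposition~\ref{prop:hard}). This does not exclude a different kind of reduction to PCTSP. We do not settle Li's question for completely arbitrary interfaces.

\subsection{Overview of the approach}

\textbf{Isolating the arbitrary part of the metric.} Suppose that $I$ is doubling. We partition $V\setminus I$ into \emph{cells}, according to the distance to $I$ and a random ball partition as in~\cite{Talwar}. A near-optimal solution enters and leaves each cell only through constantly many prescribed vertices, its \emph{portals}. Each cell can thus be handed to $\mathcal A$, whatever its internal geometry. It remains to choose an interface for every cell, which is a problem on a hypergraph on $I$.

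\textbf{Making the hypergraph light.} Cells occur at all scales, so their total diameter can far exceed the optimum. Cells with substantial penalties can be charged to the optimum. The others matter only as Steiner vertices, and they are useless if their portals lie close to a line. We show that the remaining cells have total diameter at most a constant times $\mst(I)$, the length of a minimum spanning tree on $I$. This is a threshold version of the flatness estimates of Jones~\cite{Jones} and of David and Schul~\cite{DS}. We give a direct proof.

\textbf{Contraction and dynamic programming.} Following Klein's framework~\cite{Klein}, we buy a cheap graph whose contraction leaves bounded treewidth. We find it by removing smallest dense balls, an idea of Bartal, Gottlieb, and Krauthgamer~\cite{BGK}. A dynamic program then chooses the interfaces. It describes the unboundedly many classes by a few balls, as in the Steiner forest algorithm of Bateni, Hajiaghayi, and Marx~\cite{BHM}. Their prize-collecting clustering also lets us replace $\mst(I)$ by the optimum in the error term. A last step passes from $I$ to a core.

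\section{Preliminaries}

We assume $I\ne\emptyset$, since otherwise only the empty solution is feasible. We also assume that distinct vertices have positive distance, since vertices at distance zero can be merged at no cost. The optimum value is $\OPT$, and $\uplus$ denotes multiunion. Balls $B(x,r)$ are closed, and powers of two may have negative exponents. \emph{Constants} may depend on $d$ and on error parameters, but the factor hidden in $O(\delta)$ is absolute.

Three operations preserve feasibility and lose no visited vertex:
\begin{itemize}
\item replacing an edge by a walk with the same ends;
\item adding two copies of an edge with an end connected to $I$;
\item deleting two copies of an edge that occurs at least three times.
\end{itemize}

An \emph{$s$-net} of a set is a maximal subset with pairwise distances greater than $s$. Every point of the set is within distance $s$ of the net. Doubling dimension does not increase on subsets. In dimension $d$, a set with diameter at most $t$ and pairwise distances greater than $s$, where $s\le t$, has at most $(2t/s)^d$ points. We call this the \emph{packing bound}. We sometimes embed $V$ isometrically in $(\mathbb R^V,\|\cdot\|_\infty)$ by $v\mapsto\ell(v,\cdot)$ and draw edges as segments.

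\begin{lemma}[{Li~\cite[Theorem~1.1 and Lemma~3.1]{Li}}]\label{lem:li}
Given a polynomial-time $\rho$-approximation for PCTSP, PC-$\Phi$-TSP has polynomial-time algorithms with ratio $\rho+\varepsilon$ for $|I|\le k$, for all fixed $k$ and $\varepsilon>0$, and with ratio $2\rho+5$ for arbitrary $I$. In particular, by~\cite{GW}, it has a $9$-approximation for arbitrary $I$.
\end{lemma}

\begin{lemma}[\cite{Gottlieb,BLW}]\label{lem:spanner}
For all $d$ and $\delta>0$ there is a constant $C$ with the following property. In every finite metric $X$ of doubling dimension at most $d$, one can compute in polynomial time a graph $S$ on $X$ with $\ell(S)\le C\mst(X)$ whose distances are at most $1+\delta$ times those of $X$.
\end{lemma}

The following merging argument is of the kind used in~\cite{BHM}.

\begin{lemma}\label{lem:merge}
Let $A_1,\dots,A_p$ be nonempty subsets of a finite metric space, with weights $a_i\ge0$. Call $A_i$ and $A_j$ \emph{close} if their distance is at most $\delta\min\{a_i,a_j\}$. One can compute edges of total length at most $\delta\sum_ia_i$ that connect all close pairs, when each $A_i$ is regarded as connected.
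\end{lemma}

\begin{proof}
Take a spanning forest of the graph of close pairs and root its trees. Join each nonroot set $A_i$ to its parent by an edge of length at most $\delta a_i$.
\end{proof}

\section{The cell decomposition}\label{sec:cells}

In this section $I$ has doubling dimension at most $d$, and $0<\delta\le1$.

\subsection{Cells and portals}

A \emph{cell system} with parameter $\Delta\ge1$ is a partition of $V\setminus I$ into \emph{cells}. Each cell $g$ has a \emph{scale} $s_g$, which is a power of two, a \emph{center} $y_g\in I$, and a nonempty set $N_g\subseteq I$ of \emph{portals}. We require:
\begin{enumerate}[label=(C\arabic*)]
\item the vertices of $g$ have distance at least $s_g$ from $I$, and distinct portals of $g$ are more than $s_g$ apart;
\item $g\cup N_g\subseteq B(y_g,\Delta s_g)$;
\item distinct cells of the same scale $s$ have centers more than $s$ apart.
\end{enumerate}
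By the packing bound, each cell has at most $k:=\lceil(4\Delta)^d\rceil$ portals. A solution \emph{respects} the system if every edge with one end in a cell $g$ has its other end in $g\cup N_g$.

\begin{lemma}\label{lem:cells}
For a constant $\Delta=\Delta(d,\delta)$, one can compute in polynomial time a list of cell systems, one of which is respected by a feasible solution of cost at most $(1+\delta)\OPT$.
\end{lemma}

\begin{proof}
Let $M\ge4$ be a large integer constant. Choose $a\in\{0,\dots,M-1\}$ and $\xi,\zeta\in[1,2)$ independently and uniformly. For $j\in\mathbb Z$ put
\[
\theta_j:=\xi2^{a+jM},\qquad s_j:=2^{a+(j-1)M},\qquad R_j:=2^{a+(j+2)M}.
\]
Then $s_j\le2^{-M}\theta_j$ and $\theta_{j+1}\le2^{1-M}R_j$. For $v\notin I$, let $p(v)$ be a nearest prescribed vertex and $h(v):=\ell(v,p(v))$. We say that $v$ is in \emph{band} $j$ if $\theta_j\le h(v)<\theta_{j+1}$.

Fix an ordered $(R_j/2)$-net $Y_j$ of $I$ and an $s_j$-net $Z_j$ of $I$, both independent of $\xi$ and $\zeta$. Assign each vertex $v$ of band $j$ to the first $y\in Y_j$ with $\ell(v,y)\le\zeta R_j$. Such a $y$ exists because $\theta_{j+1}+R_j/2\le R_j$. The vertices of band $j$ assigned to $y$, if there are any, form a cell with scale $s_j$, center $y$, and portals $Z_j\cap B(y,4R_j)$. Conditions (C1)--(C3) hold with $\Delta=2^{3M+2}$.

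We modify an optimum solution in two stages. First, consider an edge $uv$ between different cells, with $h(u)\le h(v)$. Replace it by the walk $u,p(u),v$, at extra length at most $2h(u)$. There are two ways in which the ends of a fixed edge $uv$ can be separated.

\emph{Different bands.} An interval $[2^i,2^{i+1})$ contains a threshold $\theta_j$ with probability $1/M$, and the threshold is then uniform in it. So $(h(u),h(v)]$ contains a threshold with probability at most $2(h(v)-h(u))/(Mh(u))$. This case contributes at most $4\ell(u,v)/M$ to the expected extra length.

\emph{The same band $j$.} Condition on $a$ and $\xi$. If the cells differ, then $\zeta R_j$ lies between $\ell(u,y)$ and $\ell(v,y)$ for some $y\in Y_j$ within $2R_j$ of $u$ or $v$. There are at most $2\cdot16^d$ such points $y$, and each has probability at most $\ell(u,v)/R_j$. Since $2h(u)\le2^{2-M}R_j$, this case contributes at most $16^d2^{3-M}\ell(u,v)$.

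Second, consider an edge $vt$, where $t\in I$ and $v$ lies in a cell $g$ of band $j$. If $\ell(v,t)\le R_j$, take $z\in Z_j$ within $s_j$ of $t$. Otherwise take $z\in Z_j$ within $s_j$ of $p(v)$. In both cases $z\in N_g$, and we replace $vt$ by the walk $v,z,t$. In the first case the extra length is at most $2s_j\le2^{1-M}\ell(v,t)$. In the second it is at most $4\theta_{j+1}\le2^{3-M}\ell(v,t)$.

The result respects the system, and for large $M$ its expected cost is at most $(1+\delta)\OPT$. For each $a$, the system changes at only polynomially many values of $\xi$ and $\zeta$. We can therefore list all outcomes.
\end{proof}

Let $F$ be feasible and respect a cell system. Write $F_g$ for its edges with an end in $g$, and $F_I$ for its edges inside $I$. Then $\odd(F_g)\subseteq N_g$, and every component of $F_g$ contains a portal. Moreover,
\[
c(F)=\ell(F_I)+\sum_gc_g(F_g),\qquad\text{where } c_g(F_g):=\ell(F_g)+\pi(g\setminus V(F_g)).
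\]
By (C1), $\ell(F_g)\ge s_g$ whenever $F_g\neq\emptyset$. Call $g$ \emph{heavy} if $\pi(g)>\delta s_g$, and \emph{light} otherwise. A heavy cell has $c_g(F_g)\ge\delta s_g$. Hence
\begin{equation}\label{eq:heavy}
\sum_{g\text{ heavy}}s_g\le\frac{c(F)}{\delta},\qquad\qquad\sum_{g\text{ light},\ F_g\ne\emptyset}\pi(g)\le\delta\,\ell(F).
\end{equation}

\subsection{Flat cells}

Call a set $N$ \emph{$t$-flat} if it has a point $u$ such that
\[
\ell(v,w)\le|\ell(u,v)-\ell(u,w)|+t\qquad\text{for all }v,w\in N.
\]

\begin{lemma}\label{lem:flat}
Let $F$ be as above. If $N_g$ is $t$-flat, there is a multiset of edges inside $N_g$ that has length at most $\ell(F_g)+2kt$, has the same odd vertices as $F_g$, and connects every two portals connected by $F_g$.
\end{lemma}

\begin{proof}
Let $f:=\ell(u,\cdot)$, and sort the portals as $u_1,u_2,\dots$ by $f$. Put $m_i:=1$ if $\{u_1,\dots,u_i\}$ contains an odd number of vertices of $\odd(F_g)$. Otherwise put $m_i:=2$ if $F_g$ connects a portal of this set to a portal outside it, and $m_i:=0$ if it does not. Take $m_i$ copies of $u_iu_{i+1}$ for each $i$. This gives the required parity and connectivity.

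For $f(u_i)<x<f(u_{i+1})$, at least $m_i$ edges of $F_g$ leave $\{v:f(v)\le x\}$. Since $f$ is $1$-Lipschitz, integrating over $x$ gives $\sum_im_i(f(u_{i+1})-f(u_i))\le\ell(F_g)$. Flatness now gives the length bound.
\end{proof}

\begin{lemma}\label{lem:jones}
For all $d$, $\Delta$, and $0<\eta\le1$ there is a constant $C$ such that, in every cell system with parameter $\Delta$, the cells $g$ for which $N_g$ is not $\eta s_g$-flat satisfy $\sum_gs_g\le C\mst(I)$.
\end{lemma}

\begin{proof}
Let $L:=\mst(I)$. We consider finite trees drawn with straight edges in $(\mathbb R^V,\|\cdot\|_\infty)$; crossings in the drawing are not vertices. Let $\tau(t)$ be the infimum length of such a tree that passes within distance $t$ of every point of $I$. The function $\tau$ is nonincreasing, with values in $[0,L]$.

Fix a scale $s$, and let $n_s>0$ be the number of nonflat cells of this scale. A nonflat portal set has diameter greater than $\eta s$, so $s<L/\eta$. Put $r:=\Delta s$ and $t:=\eta s/15$. By (C3) and packing, we can select a set $Y$ of at least $n_s/(64\Delta)^d$ centers of these cells so that the balls $B(y,8r)$, $y\in Y$, are disjoint. We show that
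\begin{equation}\label{eq:drop}
\tau(t)-\tau(17r)\ge t(|Y|-1)/2 .
\end{equation}

Take a tree $T$ within distance $t$ of every point of $I$, and root it. Let $T'$ consist of the root and all points that have a descendant at distance at least $t$ along $T$. Then $T'$ is a tree within $2t$ of every point of $I$. Let $m$ be its number of nonroot leaves. Below these leaves we have removed disjoint paths of length $t$, so $\ell(T')\le\ell(T)-mt$.

The root, the leaves, and the branch points of $T'$ number at most $2m+1$. So at least $|Y|-2m-1$ of the balls $B(y,8r)$ contain none of them. In such a ball, each component of the part of $T'$ inside the ball is a path with both ends on the boundary. Call it a \emph{strand} if it meets $B(y,2r)$. Every portal of the cell with center $y$ is within $2t$ of a strand. We shorten the tree by at least $t$ inside the ball.

\emph{At least two strands.} Choose points $p,p'\in B(y,2r)$ on different strands and add the segment $pp'$, of length at most $4r$. The resulting cycle contains the portion of the first strand from $p$ to one of its ends. This portion has length at least $6r$ and no interior branch point. Deleting its interior restores a tree and saves at least $2r\ge t$ in total.

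\emph{Exactly one strand $P$.} Suppose that $\ell(P)$ exceeds the distance between its ends by less than $t$. Then the same holds for every subpath of $P$. For each portal $v$, let $f(v)$ be the arclength position of a point of $P$ within $2t$ of $v$. For all portals $v,w$, the numbers $\ell(v,w)$ and $|f(v)-f(w)|$ differ by at most $5t$. If $u$ minimizes $f$, then
\[
|\ell(u,v)-\ell(u,w)|\ge|f(v)-f(w)|-10t\ge\ell(v,w)-15t,
\]
which contradicts nonflatness. So replacing $P$ by a segment saves at least $t$.

The balls are disjoint and convex, so we can perform these operations one after another. Each modified ball retains a point of the tree. The final tree is therefore within $16r+2t\le17r$ of every point of $I$. The total saving is at least $t(m+\max\{0,|Y|-2m-1\})\ge t(|Y|-1)/2$. This proves~\eqref{eq:drop}.

Consequently,
\[
\frac{\eta s}{15}\,n_s\le(64\Delta)^d\Bigl(\frac{\eta s}{15}+2\tau\bigl(\tfrac{\eta s}{15}\bigr)-2\tau(17\Delta s)\Bigr).
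\]
Sum over the powers of two $s<L/\eta$. The first terms form a geometric series. The differences of $\tau$ telescope to at most $\lceil\log_2(255\Delta/\eta)\rceil L$.
\end{proof}

\section{The contraction algorithm}\label{sec:contract}

A \emph{hypergraph} on $X$ is a family of nonempty subsets of $X$, called hyperedges; repetitions are allowed. Its treewidth is that of the graph in which each hyperedge is a clique. For an equivalence relation $\approx$, the hypergraph $\mathcal E/{\approx}$ arises from $\mathcal E$ by identifying equivalent points.

\begin{lemma}\label{lem:contract}
For all $d$, $k\ge2$, and $0<\eta\le1$ there is a constant $w$ with the following property. Let $X$ have doubling dimension at most $d$, and let $\mathcal E$ be a hypergraph on $X$ with at most $k$ points per hyperedge. One can compute in polynomial time a graph $H$ on $X$ and an equivalence relation $\approx$ such that
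\[
\ell(H)\le\eta\sum_{e\in\mathcal E}\diam(e),
\]
equivalent points are connected in $H$, and $\mathcal E/{\approx}$ has treewidth at most $w$.
\end{lemma}

\begin{proof}
We may assume that the sum of the diameters is positive. Scale the metric so that this sum equals $m:=|\mathcal E|$. Fix a constant power of two $\gamma\le\eta/(22k)$. Let $X_\gamma$ be a $\gamma$-net of $X$, and let $X_{2r}$ be a $2r$-net of $X_r$ for $r=\gamma,2\gamma,\dots$. Passing repeatedly to a nearest point of the next net gives each point an \emph{ancestor} in every $X_r$, at distance less than $2r$. A \emph{link} joins a point of $X_r$ to its ancestor in $X_{2r}$, if the two are distinct, and has \emph{size} $2r$.

Call a hypergraph \emph{aligned} if each hyperedge $e$ has at most $k$ points and a size $\sigma(e)$, a power of two, with
\[
\sigma(e)\ge\max\{\diam(e),2\gamma\}\qquad\text{and}\qquad e\subseteq X_{\max\{\gamma,\gamma\sigma(e)\}}.
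\]
Links satisfy these conditions. We write $\sigma(\mathcal F)$ for the total size of a hypergraph $\mathcal F$.

Let $K\ge1$ be a constant chosen below. For a power of two $r$, a ball $B(x,r)$ with $x\in X$ is \emph{dense} if the hyperedges of size at most $r$ that meet it have total size greater than $Kr$. Put $c_0:=192^dk+(96/\gamma)^d$, which does not depend on $K$. The next two claims concern aligned hypergraphs.

\begin{claim}\label{clm:cut}
Suppose that no ball of radius $r/16$ is dense. For each $x\in X$ there is a $t\in[2r,3r]$ such that at most $c_0K$ points of $B(x,t)$ belong to a hyperedge that has size greater than $r/16$ or is not contained in $B(x,t)$.
\end{claim}

Cover $B(x,3r)$ by at most $192^d$ balls of radius $r/16$. The hyperedges of size at most $r/16$ that meet $B(x,3r)$ thus have total size at most $192^dKr$. For uniform $t$, the ball $B(x,t)$ separates two points of $e$ with probability at most $\sigma(e)/r$. So some $t$ cuts at most $192^dK$ of these hyperedges. The points of all larger hyperedges lie in a net with distances greater than $\gamma r/8$, which has at most $(96/\gamma)^d$ points in $B(x,3r)$. This proves the claim.

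\begin{claim}\label{clm:tw}
Suppose that no ball is dense. Alternatively, suppose that for some power of two $r_0$ no ball of radius less than $r_0$ is dense and the union of the hyperedges has diameter at most $6r_0$. Then the treewidth is at most a constant $w_0$.
\end{claim}

Put $\mu:=1/(2\cdot24^d)$, and fix an integer $m_0>c_0K/\mu$. Let $Y$ be any set of $m_0$ vertices of the hypergraph. Let $r$ be the smallest power of two for which some ball $B(x,r)$ contains at least $\mu m_0$ points of $Y$; it exists because $\mu m_0>1$. In the second case $r\le8r_0$, so Claim~\ref{clm:cut} applies in both cases. The ball $B(x,3r)$ is covered by $24^d$ balls of radius $r/2$, so it contains at most half of $Y$. Claim~\ref{clm:cut} therefore gives a set $Z$ of at most $c_0K$ vertices whose removal leaves at most $(1-\mu)m_0$ points of $Y$ in each component.

The usual recursion now builds a tree decomposition. Pad the current boundary $Y$ to $m_0$ vertices, create the bag $Y\cup Z$, and recurse on $A\cup Z$ for each component $A$. The new boundary $(Y\cap A)\cup Z$ has fewer than $m_0$ vertices. Thus we may take $w_0=m_0+c_0K$, proving the claim.

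\smallskip
\emph{Aligned hypergraphs.} Put $\eta':=\eta/12$. For an aligned hypergraph $\mathcal F$, we recursively construct $H$ and $\approx$ with $\ell(H)\le\eta'\sigma(\mathcal F)$ and treewidth at most $w_0+1$. If no ball is dense, take $H$ empty and $\approx$ trivial.

Otherwise, let $B(x,r)$ be a dense ball of smallest radius, and take $t$ from Claim~\ref{clm:cut}. Let $\mathcal F_1$ consist of the hyperedges of size at most $r$ contained in $B(x,t)$, and let $\mathcal F_2$ consist of the others. Then $\sigma(\mathcal F_1)>Kr$, and $\mathcal F_1$ has treewidth at most $w_0$ by Claim~\ref{clm:tw}. The set $Z$ of vertices common to $\mathcal F_1$ and $\mathcal F_2$ has at most $c_0K$ points.

Connect $Z$ by an aligned graph $J$. It consists of the links from the points of $Z$ up to their ancestors in $X_r$, each link taken once, and a star on these ancestors whose edges have size $16r$. For any integer $i\ge0$, the links below level $2^{-i}r$ have total size at most $2^{1-i}rc_0K$. At each level $r'\le r$, the ancestors lie in $B(x,5r)$ and number at most $(20r/r')^d$. So the other links and the star have total size at most $c(i,d)\,r$, for a function $c(i,d)$ independent of $K$. Choosing first $i$ and then $K$ large enough gives
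\[
\sigma(J)\le\eta'Kr/2\le\eta'\sigma(\mathcal F_1)/2 .
\]

Recurse on $\mathcal F_2\cup J$, obtaining $H'$ and $\approx'$, and put $H:=H'\cup J$. Then
\[
\ell(H)\le\eta'\bigl(\sigma(\mathcal F)-\sigma(\mathcal F_1)+\sigma(J)\bigr)+\sigma(J)\le\eta'\sigma(\mathcal F).
\]
Coarsen $\approx'$ by contracting the edges of $J$. These are edges of $\mathcal F_2\cup J$, so the treewidth does not increase. Let $\approx$ be the resulting relation on the vertices of $\mathcal F_2$, with every other vertex of $\mathcal F$ in a class of its own. All of $Z$ lies in one class. Hence $\mathcal F_1/{\approx}$ has treewidth at most $w_0+1$ and shares at most one vertex with $\mathcal F_2/{\approx}$. The treewidth bound follows. Each step decreases the total size by at least $Kr/2\ge\gamma$, so there are at most $\sigma(\mathcal F)/\gamma$ steps.

\smallskip
\emph{The general case.} Give $e\in\mathcal E$ the size $\sigma(e)$ equal to the smallest power of two that is at least $\max\{1,2\diam(e)\}$. These sizes sum to at most $5m$. Replace each point of $e$ by its ancestor in $X_{\gamma\sigma(e)}$, and add as hyperedges the links leading there from its ancestor in $X_\gamma$. The links have total size at most $10\gamma km$. The resulting hypergraph $\mathcal F$ is aligned, with $\sigma(\mathcal F)\le6m$.

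Apply the construction above to $\mathcal F$, and then contract the added links. Declare two vertices of $\mathcal E$ equivalent if their ancestors in $X_\gamma$ are. Every hyperedge of $\mathcal E$ now has the same image as its replacement, so the treewidth is at most $w_0+1$. Add to $H$ the links and the edges from the vertices of $\mathcal E$ to their ancestors in $X_\gamma$. The total length is at most $6\eta'm+11\gamma km\le\eta m$.
\end{proof}

\section{The dynamic program}\label{sec:dp}

From now on, $\mathcal A$ is a $\beta$-approximation algorithm for instances whose number of prescribed vertices is at most a sufficiently large constant.

\begin{lemma}\label{lem:additive}
Fix $d$ and $0<\delta\le1$. If $I$ has doubling dimension at most $d$, one can compute in polynomial time, using $\mathcal A$, a feasible solution of cost at most $\beta(1+O(\delta))\OPT+\delta\mst(I)$.
\end{lemma}

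\begin{proof}
If $|I|=1$, we call $\mathcal A$ directly. Otherwise we run the following algorithm for every system in the list of Lemma~\ref{lem:cells} and return the best output. For the analysis, fix a system respected by a feasible solution $\widetilde F$ with $c(\widetilde F)\le(1+\delta)\OPT$.

\smallskip
\emph{The hypergraph.} Discard each light cell $g$ whose portal set is $(\delta s_g/2k)$-flat, and keep all other cells. Compute a spanner $S$ of $I$ by Lemma~\ref{lem:spanner}. Let $\mathcal E$ consist of the edges of $S$ and the portal sets of the kept cells. By~\eqref{eq:heavy} and Lemmas~\ref{lem:spanner} and~\ref{lem:jones}, there is a constant $C\ge1$ with
\[
\sum_{e\in\mathcal E}\diam(e)\le C(\mst(I)+\OPT).
\]
Apply Lemma~\ref{lem:contract} with $\eta=\delta/(2C)$ to obtain $H$, $\approx$, and $w$. Then
\begin{equation}\label{eq:H}
2\ell(H)\le\delta(\mst(I)+\OPT).
\end{equation}

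Each hyperedge has constantly many \emph{options}. The options of a spanner edge are zero, one, or two copies of it. For a kept cell $g$, run $\mathcal A$ on $G[g\cup N_g]$ with every interface whose prescribed set is $N_g$. The outputs are the options of $g$, with costs $c_g$. A \emph{selection} $F$ is the multiunion of one option for each hyperedge. Its cost $c(F)$ is the sum of the option costs and the penalties of the discarded cells.

Put $X:=I/{\approx}$. Let $Q_X\subseteq X$ consist of the equivalence classes that contain an odd number of vertices of $Q$. Call the images in $X$ of the classes of $\mathcal P$ \emph{demands}. A selection is \emph{valid} if, after identifying equivalent vertices, its odd set is $Q_X$ and it connects each demand.

A valid selection $F$ extends to a feasible solution at extra cost at most $2\ell(H)$. Indeed, $\odd(F)\triangle Q$ meets each component of $H$ evenly, so it is the odd set of a subgraph of a spanning forest of $H$. Add this subgraph once and the rest of the forest twice.

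\smallskip
\emph{A cheap valid selection.} For each discarded cell $g$ with $\widetilde F_g\ne\emptyset$, replace $\widetilde F_g$ using Lemma~\ref{lem:flat}. The cost increases by at most $\delta s_g+\pi(g)\le2\delta\ell(\widetilde F_g)$. Route all edges inside $I$ through $S$, and reduce multiplicities to at most two. For each kept cell, replace $\widetilde F_g$ by the option for the interface given by its odd vertices and its components on $N_g$. This yields a valid selection $F^1$ with
\[
c(F^1)\le\beta(1+O(\delta))\OPT .
\]

Let $\ell'$ be the shortest-path metric of $S/{\approx}$ on $X$. The images of $u,v\in I$ have $\ell'$-distance at most $2\ell(u,v)$. Consider a component of $F^1/{\approx}$ of length $a$, and let $A$ be its set of vertices in $X$. Traversing the component twice gives a closed tour through $A$ of $\ell'$-length at most $4a$. So a $\delta a$-net of $A$ has at most $4/\delta$ points.

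Apply Lemma~\ref{lem:merge} in $(X,\ell')$ to these sets $A$, with weights $a$. Realize each resulting edge by a doubled shortest path in $S/{\approx}$, and reduce multiplicities. We obtain a valid selection $F^2$ with $c(F^2)\le(1+2\delta)c(F^1)$ that connects all close components of $F^1/{\approx}$. It remains to compute a valid selection of cost at most $c(F^2)$.

\smallskip
\emph{Labelings.} Compute a tree decomposition of $\mathcal E/{\approx}$ of width at most $w$~\cite{Bodlaender}. Attach each hyperedge as a leaf to a bag containing it, and make the tree binary. This gives a rooted binary tree whose leaves are the hyperedges. For a node $t$, let $X_t$ be the set of vertices of the hyperedges below $t$. Let $\partial_t\subseteq X_t$ consist of those that also belong to some other hyperedge. Then $|\partial_t|\le w+1$.

A demand is \emph{closed} at $t$ if it lies in $X_t\setminus\partial_t$. It is \emph{open} at $t$ if it meets $X_t$ and is not closed. Fix a representative $x_D$ of every demand $D$. A \emph{labeling} at $t$ is a map $\Lambda$ from the open demands to $\partial_t$ that is given by a list of at most $4(w+1)/\delta$ triples $(x,r,b)\in X\times\mathbb R_{\ge0}\times\partial_t$. The label $\Lambda(D)$ is the entry $b$ of the first triple with $\ell'(x,x_D)\le r$. Only radii that are distances in $X$ matter, so there are polynomially many labelings.

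\begin{claim}\label{clm:label}
At each node $t$ there is a labeling $\Lambda$ such that $F^2/{\approx}$ connects every open demand $D$ to $\Lambda(D)$.
\end{claim}

Let $A_1,\dots,A_p$ be the components of $F^1/{\approx}$ that meet $\partial_t$, restricted to $X$ and sorted so that their lengths satisfy $a_1\le\dots\le a_p$. Choose $b_i\in A_i\cap\partial_t$. For $i=1,\dots,p$ in turn, list $(x,\delta a_i,b_i)$ for all $x$ in a $\delta a_i$-net of $A_i$. Since $F^1$ is valid, each open demand lies in some $A_j$. It therefore receives a label $b_i$ with $i\le j$. The distance between $A_i$ and $A_j$ is then at most $\delta a_i=\delta\min\{a_i,a_j\}$, so $F^2$ connects them. This proves the claim.

\smallskip
\emph{States.} A \emph{state} at $t$ is a tuple $(O,\alpha,\omega,\Lambda)$. Here $O\subseteq\partial_t$, $\alpha$ and $\omega$ are equivalence relations on $\partial_t$, and $\Lambda$ is a labeling. The relation $\alpha$ records connections made below $t$, and $\omega$ records connections promised in the complete solution. Consider a choice of options below $t$, and let $\sim$ be the connectivity relation it induces on $X_t$. The choice \emph{fits} the state if:
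\begin{enumerate}[label=(S\arabic*)]
\item its odd set in the quotient is $O\cup(Q_X\cap(X_t\setminus\partial_t))$;
\item $\sim$ contains $\alpha$;
\item in the equivalence relation generated by $\sim$ and $\omega$, each closed demand lies in one class, and so does $(D\cap X_t)\cup\{\Lambda(D)\}$ for each open demand $D$.
\end{enumerate}
Let $t$ have children $1$ and $2$, with states $(O_i,\alpha_i,\omega_i,\Lambda_i)$. Let $\omega^+$ be the equivalence relation on $\partial_1\cup\partial_2$ generated by $\alpha_1$, $\alpha_2$, and $\omega$. The three states are \emph{compatible} if:
\begin{enumerate}[label=(T\arabic*)]
\item $O_1\triangle O_2=O\cup\bigl(Q_X\cap((\partial_1\cup\partial_2)\setminus\partial_t)\bigr)$;
\item $\alpha$ is contained in the equivalence relation generated by $\alpha_1$ and $\alpha_2$;
\item $\omega^+$ contains $\omega_1$ and $\omega_2$, and for each demand $D$, those of $\Lambda(D),\Lambda_1(D),\Lambda_2(D)$ that are defined are equivalent under $\omega^+$.
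\end{enumerate}
For each state at a leaf, store a cheapest fitting option, if there is one. For each state at an internal node, store a cheapest union of the choices stored for compatible child states. This takes polynomial time.

\smallskip
\emph{Correctness.} We show by induction that every stored choice fits its state. Conditions (T1) and (T2) give (S1) and (S2). The relation generated by $\sim$ and $\omega$ contains $\omega^+$, and hence $\omega_1$ and $\omega_2$. So it includes all connections asserted by (S3) at the children. This handles demands closed at a child. Every other demand that meets $X_t$ is open at each child it meets, and (T3) joins its labels. Thus (S3) holds. At the root the boundary is empty, so a fitting choice is a valid selection.

Conversely, give each node the state defined by $F^2$. That is, let $O$ and $\alpha$ be the parity and connectivity on $\partial_t$ of the options below $t$. Let $\omega$ be the connectivity on $\partial_t$ of the whole of $F^2/{\approx}$, and take $\Lambda$ from Claim~\ref{clm:label}. The options at the leaves fit these states, and (T1) and (T2) hold. A path between two vertices of $\partial_1\cup\partial_2$ splits at such vertices into pieces below child $1$, below child $2$, or outside $t$. Hence $\omega^+$ is exactly the connectivity of $F^2/{\approx}$ on $\partial_1\cup\partial_2$, and (T3) holds too. By induction, the selection stored at the root costs at most $c(F^2)$. Extending it by $H$ and using~\eqref{eq:H} proves the lemma.
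\end{proof}

\section{The reduction}\label{sec:reduction}

\subsection{Removing the additive error}

We first remove prescribed vertices that are useless as depots.

\begin{lemma}\label{lem:W}
Let $W\subseteq V$ contain $Q$, every class with at least two vertices, and every vertex outside $I$ with positive penalty. Then Lemma~\ref{lem:additive} holds with $\mst(W)$ in place of $\mst(I)$.
\end{lemma}

\begin{proof}
We try every system of Lemma~\ref{lem:cells} and analyze one that is respected by a solution $\widetilde F$ of cost at most $(1+\delta)\OPT$. Let $I'$ be the union of $W\cap I$ and the portal sets of the heavy cells. Restrict the interface to $I'$, and give the vertices of $I\setminus I'$ penalty zero. Every solution of the new instance solves the old one at the same cost.

Delete from $\widetilde F$ the components that miss $I'$. They have only even degrees, and they contain no vertex of a heavy cell or of a class with at least two vertices. By~\eqref{eq:heavy}, the new optimum is therefore at most $(1+\delta)^2\OPT$. If $I'=\emptyset$, we return the empty solution.

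Otherwise, note that each heavy cell $g$ contains a vertex of $W$, which is within $2\Delta s_g$ of all its portals. Doubling and shortcutting a tree, and using~\eqref{eq:heavy}, we obtain
\[
\mst(I')\le2\mst(W)+4k\Delta\sum_{g\text{ heavy}}s_g\le2\mst(W)+\frac{8k\Delta}{\delta}\OPT .
\]
Apply Lemma~\ref{lem:additive} to the new instance with error parameter $\delta^2/(8k\Delta)$.
\end{proof}

The next lemma is the prize-collecting clustering of Bateni, Hajiaghayi, and Marx~\cite{BHM}. We include its proof for completeness.

\begin{lemma}\label{lem:cluster}
Given a graph with edge lengths and vertex potentials $\varphi\ge0$, one can compute in polynomial time a forest $Z$ with $\ell(Z)\le2\sum_v\varphi(v)$ and the following property. For every edge multiset $F$ there is a vertex set $\mathcal B$ with $\varphi(\mathcal B)\le\ell(F)$ such that any two vertices outside $\mathcal B$ that are connected by $F$ are connected by $Z$.
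\end{lemma}

\begin{proof}
Start with singleton clusters. A cluster $A$ is active while one of its vertices has unspent potential. Each active cluster raises a variable $y_A$ at unit rate, paid for by such a vertex. When the variables of the sets that an edge leaves sum to its length, and its ends are in different clusters, add the edge and merge these clusters. Stop when no cluster is active. Then, as long as some cluster that was inactive at some time has exactly one remaining edge leaving it, delete that edge. Let $Z$ be the result.

At any time of the growth, the edges of $Z$ between the current clusters form a forest with no inactive leaf. So the active clusters have average degree at most two. Since all edges of $Z$ are tight, $\ell(Z)\le2\sum_Ay_A=2\sum_v\varphi(v)$.

Let $\mathcal B$ consist of the vertices $v$ such that $F$ has an edge leaving every cluster for which $v$ paid. Then $\varphi(\mathcal B)\le\ell(F)$. Suppose that $u$ and $v$ are connected by $F$ but not by $Z$. Some cluster $A$ that was inactive contains exactly one of them: either a final cluster, or the cluster responsible for the first deletion on the $u$-$v$ path. Say $v\in A$. All clusters for which $v$ paid lie inside $A$, so they separate $v$ from $u$. Hence $v\in\mathcal B$.
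\end{proof}

\begin{lemma}\label{lem:doubling}
Fix $d$ and $0<\delta\le1$. If $I$ has doubling dimension at most $d$, one can compute in polynomial time, using $\mathcal A$, a feasible solution of cost at most $\beta(1+O(\delta))\OPT$.
\end{lemma}

\begin{proof}
Let $F^0$ be the $9$-approximation of Lemma~\ref{lem:li}. Call the components of $(V,F^0)$ \emph{blocks}. For a block $b$, let $c_b$ be the length and penalty that $F^0$ pays in $b$. Contract each block, give it potential $c_b/\delta$, and compute $Z$ by Lemma~\ref{lem:cluster}. Let $V_1,\dots,V_q$ be the components of $(V,F^0\cup Z)$. Then $\sum_i\mst(V_i)\le27\OPT/\delta$.

Define instance $i$ on $G$ with the full prescribed set $I$ and odd set $Q\cap V_i$. Its classes are the classes of $\mathcal P$ inside $V_i$ and the singletons of $I\setminus V_i$. Its penalties equal $\pi$ on $V_i$ and zero elsewhere. The multiunion of solutions to these instances is feasible and costs at most the sum of their costs. We claim that their optimum values satisfy $\sum_i\OPT_i\le(1+2\delta)\OPT$.

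Let $F^*$ be optimal, and let $\mathcal B$ be the set of blocks that Lemma~\ref{lem:cluster} gives for $F^*$. Then $\sum_{b\in\mathcal B}c_b\le\delta\OPT$. Add to $F^*$ the edges of $F^0$ in these blocks. The odd vertices of the resulting multiset are exactly the vertices of $Q$ in blocks outside $\mathcal B$. Each of its components meets blocks outside $\mathcal B$ from at most one set $V_i$. Assign the component to this $i$, and discard it if there is none.

For instance $i$, take the components assigned to $i$, together with another copy of $F^0$ on the blocks of $\mathcal B$ inside $V_i$. The odd set is $Q\cap V_i$, and every component meets $I$. A class in a block of $\mathcal B$ is connected by $F^0$, and any other class in $V_i$ is connected by $F^*$. Similarly, the penalties are at most those of $F^0$ on the blocks of $\mathcal B$ and at most those of $F^*$ on the other blocks. These solutions cost at most $\OPT+2\sum_{b\in\mathcal B}c_b$ in total, proving the claim.

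Apply Lemma~\ref{lem:W} to each instance $i$, with $W=V_i$ and error parameter $\delta^2$. The additive errors sum to at most $27\delta\OPT$.
\end{proof}

\subsection{From a core to the whole interface}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $I_0$ be the given core, and fix $0<\delta\le1/2$. If $I_0=I$, apply Lemma~\ref{lem:doubling}. Otherwise put $h(v):=\ell(v,I_0)$. For each power of two $s$, assign every $v\in I\setminus I_0$ with $s\le h(v)<2s$ to a nearest point of a fixed $s$-net of $I_0$. The vertices with the same $s$ and the same net point form a \emph{group} $g$, with scale $s_g$ and center $y_g$. Note that $g\subseteq B(y_g,3s_g)$.

Let $U_g$ be a $\delta s_g$-net of $g$. Call $g$ \emph{crowded} if $|U_g|>K$, for a constant $K$ chosen below. We define a set $A_g$ and \emph{tie} certain vertices together.
\begin{itemize}
\item If $g$ is not crowded, put $A_g:=U_g$, and tie each vertex of $g$ to a nearest point of $A_g$.
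\item If $g$ is crowded, let $A_g$ be a $\delta s_g$-net of $I_0\cap B(y_g,4s_g/\delta)$, and tie all vertices of $g\cup A_g$ to each other.
\end{itemize}

\begin{claim}\label{clm:tie}
If an edge multiset $F$ connects every vertex of $I$ to $I_0$, one can connect all tied vertices by adding doubled edges of total length at most $18\delta\ell(F)$.
\end{claim}

Draw $F$ with straight edges. For each $u\in U_g$, it has length at least $\delta s_g/2$ inside the open ball of radius $\delta s_g/2$ around $u$. For a fixed group these balls are disjoint. A point in one of them has distance between $s_g/2$ and $3s_g$ from $I_0$, and is within $4s_g$ of $y_g$. So it lies in the balls of at most $3\cdot16^d$ groups. Therefore
\[
\sum_{g\text{ crowded}}s_g\le\frac{6\cdot16^d}{K\delta}\,\ell(F).
\]
For a crowded group, $A_g$ has at most $(16/\delta^2)^d$ points and diameter at most $8s_g/\delta$. Choose $K$ so large that stars on these sets have total length at most $\delta\ell(F)$, and that $\sum_{g\text{ crowded}}s_g/\delta\le\ell(F)$. Add the stars twice.

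Now apply Lemma~\ref{lem:merge} with parameter $4\delta$ to the components of $F$, weighted by length, and to the sets $A_g$ of the crowded groups, with weights $s_g/\delta$. Add the resulting edges twice. The total added length is at most $2\delta\ell(F)+16\delta\ell(F)$.

Let $v\in g$ lie in a component of $F$ of length $a$. Then $a\ge s_g$. If $g$ is not crowded, the net point tied to $v$ is within $\delta s_g$ of $v$, and its component also has length at least $s_g$. So the two components are equal or close. Suppose that $g$ is crowded. If $a\ge s_g/\delta$, then $v$ is within $4s_g$ of $A_g$. If $a<s_g/\delta$, the component contains a point of $I_0\cap B(y_g,4s_g/\delta)$, which is within $\delta s_g\le\delta a$ of $A_g$. In both cases the component is close to $A_g$. This proves the claim.

\smallskip
Let $\mathcal P^+$ be the finest coarsening of $\mathcal P$ that keeps tied vertices in the same class. Form a new instance with prescribed set $I':=I_0\cup\bigcup_gA_g$, odd set $Q$, and the restriction of $\mathcal P^+$ to $I'$. Give the vertices of $I\setminus I'$ penalty $2\diam(V)$. Applying Claim~\ref{clm:tie} to an optimum solution shows that the new optimum is at most $(1+18\delta)\OPT$.

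Conversely, take a solution of the new instance. Attach each unvisited vertex of $I\setminus I'$ to $I_0$ by a doubled edge, which does not increase the cost. Every class of $\mathcal P^+$ meets $I_0$, so all of $I$ is now connected to $I_0$, and we may apply Claim~\ref{clm:tie}. Each vertex of $I\setminus I'$ is tied to a vertex of $I'$. The result therefore connects all classes of $\mathcal P^+$ and is feasible for the original instance. The cost has increased by a factor of at most $1+18\delta$.

It remains to bound the dimension of $I'$. Let $Y\subseteq I'$ have diameter $r$. For its points with $h\le r/8$, the nearest points in $I_0$ form a set of diameter at most $5r/4$. So this part of $Y$ is covered by $8^d$ sets of diameter at most $r/2$. On the rest of $Y$, the values of $h$ differ by a factor of at most $9$. These points belong to groups of at most five scales, each scale at least $r/16$. By packing there are at most $44^d$ such groups per scale, and each contributes at most $K$ points. Thus $I'$ has doubling dimension at most $\log_2(8^d+5\cdot44^dK)$.

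Apply Lemma~\ref{lem:doubling} to the new instance, and take $\delta$ to be a sufficiently small multiple of $\min\{\varepsilon,1\}$. The calls to $\mathcal A$ are those in Lemma~\ref{lem:additive}. They are on induced subgraphs with constantly many prescribed vertices, and their penalties are as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction} with an error parameter $\varepsilon'$, and let $\mathcal A$ be the $(\rho+\varepsilon')$-approximation algorithm of Lemma~\ref{lem:li} for the resulting constant $k$. For small enough $\varepsilon'$, we have $(1+\varepsilon')(\rho+\varepsilon')\le\rho+\varepsilon$.
\end{proof}

\section{Instances without penalties and the limit of the reduction}

\begin{lemma}\label{lem:shortcut}
Let $F$ be feasible for an interface with $|I|\le k$, and let $U$ be a set of vertices visited by $F$. There is a feasible solution of length at most $\ell(F)$ that visits $U$ and uses at most $k$ vertices outside $I\cup U$.
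\end{lemma}

\begin{proof}
Let $T\subseteq F$ be a minimal forest that connects each class. Its leaves lie in $I$. Let $I^+$ consist of $I$ and the at most $k$ branch vertices of $T$. The forest $T$ splits into paths with ends in $I^+$. The odd vertices of $F\setminus T$ lie in $I^+$, so this multiset splits into walks with ends in $I^+$ and closed walks. Every component of $F$ meets $I$, so the closed walks can successively be spliced into other walks or started at a vertex of $I$. Shortcut all these paths and walks past the vertices outside $I^+\cup U$. This preserves parity and the connections made by $T$, and every remaining vertex stays connected to $I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tsp}]
Give every vertex penalty $2\diam(V)$. Any solution can then be extended to visit all vertices without increasing its cost. In each call made by Theorem~\ref{thm:reduction}, all penalties are $0$ or $2\diam(V)$. So some optimum solution of the called instance visits the set $U$ of all vertices with positive penalty. By Lemma~\ref{lem:shortcut}, we can enumerate the at most $k$ further vertices that it needs. Each choice gives a $\Phi$-TSP instance with at most $k$ prescribed vertices. For these, \cite{TVZ} gives a polynomial-time $(\alpha+\varepsilon')$-approximation for every fixed $\varepsilon'>0$. Use this as $\mathcal A$.
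\end{proof}

If all penalties are zero and $|I|\le k$, Lemma~\ref{lem:shortcut} with $U=\emptyset$ shows that the optimum can be found by enumeration in polynomial time. Theorem~\ref{thm:reduction}, with core $I$, thus gives an approximation scheme for zero penalties when $I$ has bounded doubling dimension. The next statement shows that this fails for nearly uniform $I$. Its proof is a parity-preserving variant of the standard covering reductions to Steiner tree; compare~\cite{BP}.

\begin{proposition}\label{prop:hard}
There is an $\eta>0$ such that PC-$\Phi$-TSP is NP-hard to approximate within $1+\eta$ on instances with $\pi\equiv0$, $\mathcal P=\{I\}$, $|I\setminus Q|\le1$, and a uniform metric on $I$. The reduction also works with any supplied metric on $I$ whose distances agree up to a factor of $1+\eta$.
\end{proposition}

\begin{proof}
Petrank~\cite{Petrank} proved that, for some $0<\gamma\le1$, it is NP-hard to distinguish $3$-dimensional matching instances on $3q$ elements that have a perfect matching from those in which every matching has at most $(1-\gamma)q$ triples. Put $\eta:=\gamma/20$.

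Let $I$ consist of the elements and a root $r$, with distances in $[2,2+2\eta]$. For each triple, add a vertex at distance $1+\eta$ from $r$ and from its three elements, and at distance $2+2\eta$ from all other vertices. All distances lie in $[1+\eta,2+2\eta]$, so this is a metric. Let $Q$ consist of the elements, together with $r$ if $q$ is odd. A perfect matching gives a feasible union of $q$ stars, of length $4q(1+\eta)=(4+\gamma/5)q$.

Every feasible solution contains a tree spanning $I$, which we root at $r$. Suppose that it uses $a$ triple vertices, and that $b$ elements do not have a triple containing them as their parent. Its length is at least $3q+a+b$. The $a$ triples cover at least $3q-b$ elements, so deleting at most $3a-(3q-b)$ of them leaves a matching. This matching has at least $3q-2a-b$ triples. In the negative case it follows that $2a+b\ge(2+\gamma)q$, so the length is at least $(4+\gamma/2)q$. The ratio of the two bounds exceeds $1+\eta$.
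\end{proof}

Nearly uniform subspaces are the only obstruction to bounded dimension. If a set of diameter $r$ cannot be covered by $2^d$ sets of diameter $r/2$, then an $(r/4)$-net of it has more than $2^d$ points, with distances in $(r/4,r]$. By Ramsey's theorem, this net has a subset whose distances agree up to a factor of $1+\eta$ and whose size tends to infinity with $d$.

\section{Conclusion}

Every approximation ratio for PCTSP carries over to PC-$\Phi$-TSP, up to an arbitrarily small loss, as soon as a core of the interface has bounded doubling dimension. The number of prescribed vertices and the rest of the metric are unrestricted. The same holds for TSP and $\Phi$-TSP.

The transfer for arbitrary interfaces remains open. By Proposition~\ref{prop:hard}, a proof would have to use the PCTSP algorithm even on instances without penalties, whose subinstances with constant-size interfaces can be solved exactly. Our arguments also do not cover the prize-collecting multi-path TSP with unboundedly many terminal pairs.

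\end{document}
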